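\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\bI}{\mathcal{I}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Basic quasi-Hopf algebras over cyclic groups: a short proof]{A short proof of the classification of basic quasi-Hopf algebras over cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angiono classified, up to twist, the basic quasi-Hopf algebras over a cyclic group of order $m$ prime to $2,3,5,7$. We give a short proof of this theorem, valid whenever $m$ is prime to $6$. It uses neither the classification of liftings of pointed Hopf algebras nor equivariantization. The graded case and the triviality of liftings both follow from one observation on sums of three roots.
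\end{abstract}

\maketitle

\section{Introduction}

A finite dimensional quasi-Hopf algebra is called \emph{basic} when each of its simple modules has dimension one. These modules then form a group under the tensor product, and classifying such algebras up to twist amounts to classifying pointed finite tensor categories. Etingof and Gelaki treated groups of prime order \cite{EG1,EG2}, starting from the examples in \cite{G}. Angiono \cite{An} treated cyclic groups of order prime to $2,3,5,7$. Here we give a shorter proof of Angiono's theorem, which also allows the primes $5$ and $7$.

The base field $\kk$ is algebraically closed, of characteristic zero. We fix a positive integer $m$ and a root of unity $q$ of order $m^2$.

Let $(H,\Delta^0)$ be a Hopf algebra generated by a group-like element $\chi$ of order $m^2$ and by elements $x_1,\dots,x_\theta$ with
\begin{equation}\label{eq:skew}
\chi x_i\chi^{-1}=q^{d_i}x_i,\qquad \Delta^0(x_i)=x_i\ot\chi^{b_i}+1\ot x_i .
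\end{equation}
Let $\Upsilon(H)$ be the set of $s\in\{1,\dots,m-1\}$ such that $b_i\equiv sd_i \pmod m$ for all $i$. For such $s$, the subalgebra $A(H,s)$ generated by $\chi^m$ and the $x_i$ is closed under the coproduct once $H$ is twisted by an explicit element $J_s$; see Subsection \ref{ss:AHs}.

As in \cite{An}, the notation $A/\Rad A\cong\kk[\Z_m]$ means that $A$ is basic and that its simple modules form a cyclic group of order $m$. We prove:

\begin{thm}\label{thm:main}
Assume that $m$ is prime to $6$. Let $A$ be a finite dimensional quasi-Hopf algebra whose radical is a quasi-Hopf ideal, with $A/\Rad A\cong\kk[\Z_m]$. Up to twist equivalence, $A$ is
\begin{enumerate}
\item a radically graded Hopf algebra with semisimple quotient $\kk[\Z_m]$, or
\item the semisimple algebra $\kk[\Z_m]$, with the associator defined by a nontrivial class in $H^3(\Z_m,\kk^\times)$, or
\item $A(H,s)$, for a finite dimensional radically graded Hopf algebra $H$ with $H/\Rad H\cong\kk[\Z_{m^2}]$ and some $s\in\Upsilon(H)$.
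\end{enumerate}
\end{thm}

The proof is completed in Subsection \ref{ss:proof}. The categorical form follows as in \cite{An}.

\begin{cor}
A pointed finite tensor category whose simple objects form a cyclic group of order prime to $6$ is equivalent to the category of finite dimensional modules over one of the algebras in Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
Its simple objects have Frobenius--Perron dimension $1$. By \cite{EO} it is therefore the module category of a basic quasi-Hopf algebra.
\end{proof}

In \cite{An} the graded case is settled by checking the defining relations of Nichols algebras family by family. A general $A$ is then enlarged to a twisted Hopf algebra. That step uses the formula for $S^4$, the cohomology computed in \cite{GK}, and a classification of Nichols algebras over $\Z_{p^n}$. The Hopf algebra is identified by the classification of liftings \cite{AS2} and made graded by Masuoka's theorem \cite{Ma}, and $A$ is recovered by de-equivariantization. The graded case has since been extended to other abelian groups \cite{AG,HLYY1,HLYY2}. We know of no other proof of the passage from $\gr A$ to $A$.

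None of these steps is needed here. We straighten the associator and the generators of $A$ inside $A$ itself, treating trivial and nontrivial cocycles together. Three things could go wrong: a relation of the Nichols algebra could fail in $\gr A$, the associator could have higher terms that cannot be removed, or the coproduct of a generator could have such terms. Each would produce a nonzero sum of at most three distinct roots whose double braiding with every generator is trivial. Lemma \ref{lem:roots} shows that there is no such sum. The only deep result we import is Theorem \ref{thm:nichols}, on ordinary Nichols algebras of diagonal type, which also underlies \cite{An}.

Several ingredients come from earlier work. The twist $J_s$ is due to Gelaki \cite{G}, and Lemma \ref{lem:degone} is the argument of \cite{EG1,An}. Adjoining a relation as a new generator is the method of \cite[Section 5]{AS2}. The induction on the associator is modelled on \cite[Proposition 2.3]{EG2}, and the splitting of $H$ as a bimodule over $A(H,s)$ is used in \cite[Section 4]{EG2}. For Hopf algebras, Angiono, Ardizzoni and Menini \cite{AAM} observed that only the Yetter--Drinfeld invariant part of $H^3$ matters, and proved vanishing results for it, in particular in Cartan type. Comparing the degrees of relations with those of generators is how rigidity is proved in \cite{AKM}, and Meir \cite{Me} relates rigidity to generation in degree one. What we add is the complex of Subsection \ref{ss:complex}, which makes these ideas work when the $3$-cocycle is nontrivial, and their reduction to a single lemma.

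Section \ref{s:prelim} fixes conventions and proves the lemma on roots. Section \ref{s:graded} deals with the graded case, and Section \ref{s:liftings} with liftings.

\section{Preliminaries}\label{s:prelim}

We write $\Delta_k$ for $\Delta$ applied to the $k$-th factor of a tensor power, and $y^u=u^{-1}yu$ for $u$ invertible.

\subsection{Quasi-bialgebras and twists}

A quasi-bialgebra \cite{D} is an algebra $A$ with algebra maps $\Delta:A\to A\ot A$ and $\varepsilon:A\to\kk$ and an invertible element $\Phi\in A^{\ot3}$ such that
\begin{gather}
(\Delta_2\Delta(a))^\Phi=\Delta_1\Delta(a)\qquad(a\in A),\label{eq:coass}\\
\Delta_3(\Phi)\Delta_1(\Phi)=(1\ot\Phi)\Delta_2(\Phi)(\Phi\ot1),\label{eq:pent}\\
(\varepsilon\ot\id)\Delta=\id=(\id\ot\varepsilon)\Delta,\qquad(\id\ot\varepsilon\ot\id)(\Phi)=1.\label{eq:counit}
\end{gather}
An antipode, if it exists, is unique up to conjugation \cite[Proposition 1.1]{D}, so it plays no role in questions of equivalence. Twisting by an invertible $F\in A\ot A$ replaces $\Delta$ and $\Phi$ by
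\begin{equation}\label{eq:twist}
F\Delta(\cdot)F^{-1},\qquad (1\ot F)\Delta_2(F)\,\Phi\,\Delta_1(F)^{-1}(F\ot1)^{-1}.
\end{equation}

\begin{rem}\label{rem:normal}
Twisting preserves \eqref{eq:coass} and \eqref{eq:pent} even if $F$ is not normalized, that is, even if $u=(\varepsilon\ot\id)(F)$ and $v=(\id\ot\varepsilon)(F)$ differ from $1$. We allow such twists. If the result satisfies \eqref{eq:counit}, then applying $\id\ot\varepsilon\ot\id$ to its associator gives $v^{-1}\ot u=1$. So $u=v$ is a scalar, and $F$ can be normalized without changing the result.
\end{rem}

\subsection{Nichols algebras and sums of three roots}

We refer to \cite{AS1} for Nichols algebras. Let $W$ have basis $x_1,\dots,x_\theta$ and braiding $c(x_i\ot x_j)=q_{ij}\,x_j\ot x_i$. The Nichols algebra $\bB(W)=T(W)/\bI(W)$ is $\Z^\theta$-graded, where $x_i$ has degree $\alpha_i$, the $i$-th basis vector. If $V\subseteq W$ is spanned by some of the $x_i$, then $\bI(V)=\bI(W)\cap T(V)$.

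\begin{thm}\label{thm:nichols}
Suppose that the $q_{ij}$ are roots of unity of order prime to $6$ and that $\dim\bB(W)<\infty$.
\begin{enumerate}
\item We have $q_{ii}\ne1$ and $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for a Cartan matrix $(a_{ij})$ of finite type. The order of $q_{ii}$ is constant on each connected component of the Dynkin diagram. For a root $\beta$, let $N_\beta$ be its value on the component of $\beta$.
\item The algebra $\bB(W)$ has a filtration by $\Z^\theta$-graded subspaces, indexed by a totally ordered monoid, whose associated graded algebra has the following presentation. There is one generator $x_\beta$ of degree $\beta$ for each positive root $\beta$. The generators commute up to nonzero scalars, and $x_\beta^{N_\beta}=0$.
\end{enumerate}
\end{thm}

Part (1) is due to Heckenberger \cite{H1,H2}; see \cite[Theorem 5.3]{AS2}. Part (2) is the De Concini--Kac filtration \cite{DK}; see \cite[Sections 2 and 5]{MPSW} for this setting.

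Let $\Lambda_n(W)$ be the set of $\lambda\in\Z^\theta$ such that some nonzero class in $H^n(\bB(W),\kk)$ is represented by a cochain supported in degree $\lambda$. Since $H^2(\bB(W),\kk)$ is dual to $\bI(W)/(W\bI(W)+\bI(W)W)$, the set $\Lambda_2(W)$ consists of the degrees of the minimal relations.

We call $\nu=\sum_j\nu_j\alpha_j\in\Z^\theta$ \emph{null} if $\prod_j(q_{ij}q_{ji})^{\nu_j}=1$ for every $i$. The null elements form a subgroup.

\begin{lem}\label{lem:roots}
Let $W$ be as in Theorem \ref{thm:nichols}. No element of $\Lambda_3(W)$ is null, and no element $\lambda-\alpha_k$ with $\lambda\in\Lambda_2(W)$ is null.
\end{lem}

\begin{proof}
By part (1), $\nu$ is null if and only if $N_{\alpha_i}$ divides $\langle\nu,\alpha_i^\vee\rangle=\sum_ja_{ij}\nu_j$ for all $i$. Equivalently, $N_\beta$ divides $\langle\nu,\beta^\vee\rangle$ for all roots $\beta$. In particular each $N_\beta\beta$ is null.

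The cohomology of the graded algebra in part (2) is generated by classes $\eta_\beta\in H^1$ and $\xi_\beta\in H^2$, supported in degrees $\beta$ and $N_\beta\beta$. They commute up to scalars, and $\eta_\beta^2=0$ \cite[Theorem 4.1]{MPSW}. Filtering the bar complex shows that $H^n(\bB(W),\kk)$ is a $\Z^\theta$-graded subquotient of this cohomology in degree $n$. Hence, modulo null elements, each element of $\Lambda_n(W)$ is a sum of $n-2j$ distinct positive roots, for some $j\ge0$.

So each element in the statement is congruent to a sum $\nu$ of one or three distinct roots, one of which may be $-\alpha_k$. The height of $\nu$ is nonzero, so $\nu\neq0$. If two summands have negative scalar product, their sum is a root or zero, and we merge them. We arrive at $\nu=\beta_1+\dots+\beta_l$ with $1\le l\le3$, where the $\beta_j$ have nonnegative scalar products and are distinct if $l=3$. Let $\beta_1$ be a longest one. Then $\langle\beta_j,\beta_1^\vee\rangle\in\{0,1\}$ whenever $\beta_j\ne\beta_1$, so
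\[
\langle\nu,\beta_1^\vee\rangle\in\{2,3,4\}.
\]
As $N_{\beta_1}\ge5$, the element $\nu$ is not null.
\end{proof}

\section{Radically graded quasi-Hopf algebras}\label{s:graded}

From now on $m$ is prime to $6$. This is used only through Lemma \ref{lem:roots}.

Let $\Gamma=\langle\chi\rangle$ be cyclic of order $m^2$, and put $\sigma=\chi^m$ and $E=\kk[\sigma]$. We identify $(\kk\Gamma)^{\ot n}$ with the functions on $(\Z_{m^2})^n$, by $\chi(i)=q^i$. Then $E^{\ot n}$ consists of the functions that depend only on their arguments modulo $m$.

Fix $s\in\{0,\dots,m-1\}$. Write $j'\in\{0,\dots,m-1\}$ for the remainder of $j$ modulo $m$, and define $J=J_s$ by $J(i,j)=q^{-si(j-j')}$. For $t$ divisible by $m$ we have
\begin{equation}\label{eq:J}
\begin{gathered}
J(i+k,j)=J(i,j)J(k,j),\\
J(t,j)=1,\qquad J(i,j+t)=q^{-sit}J(i,j).
\end{gathered}
\end{equation}
Twisting the trivial associator by $J$ gives
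\begin{equation}\label{eq:Phi}
\Phi_s(i,j,k)=\frac{J(i,j+k)}{J(i,j)J(i,k)}=q^{-si(j'+k'-(j+k)')},\qquad\Phi_s\in E^{\ot3}.
\end{equation}
The cocycles $\Phi_0,\dots,\Phi_{m-1}$ represent the classes in $H^3(\Z_m,\kk^\times)$; see \cite{G}. Our sign in $J$ is the one that leads to the condition $b_i\equiv sd_i$. The opposite sign only relabels $s$ as $m-s$.

\subsection{The algebras $A(H,s)$ and their free versions}\label{ss:AHs}

Let $(H,\Delta^0)$ be a bialgebra containing $\kk\Gamma$, and put $\Delta=J\Delta^0(\cdot)J^{-1}$. If $\chi x=q^dx\chi$, then $u(i)\,x=x\,u(i+d)$ for every function $u\in\kk\Gamma$. Therefore
\begin{equation}\label{eq:conj}
J(x\ot\chi^b+1\ot x)J^{-1}=x\ot p+(1\ot x)Q,
\end{equation}
where
\[
p(j)=J(d,j)\,q^{bj}=q^{bj'}q^{(b-sd)(j-j')},\qquad Q(i,j)=\frac{J(i,j+d)}{J(i,j)}.
\]
By \eqref{eq:J}, $Q$ always lies in $E\ot E$. On the other hand, $p\in E$ if and only if $b\equiv sd\pmod m$.

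A \emph{type} is a pair $(b,d)\in(\Z_{m^2})^2$ with $b\equiv sd\pmod m$. If the pairs $(b_i,d_i)$ in \eqref{eq:skew} are types, then $\sigma$ and the $x_i$ generate a quasi-bialgebra with coproduct $\Delta$ and associator $\Phi_s$. This is $A(H,s)$.

Below, $C$ denotes any algebra containing $E$, equipped with an algebra map $\Delta:C\to C\ot C$ such that $\Delta(\sigma)=\sigma\ot\sigma$. A \emph{morphism} between two of these is an algebra map that fixes $\sigma$ and commutes with $\Delta$.

\begin{defn}
An element $y\in C^{\ot n}$ has \emph{weight} $d$ if $\sigma^{\ot n}y=q^{md}y\,\sigma^{\ot n}$. An element $x\in C$ is \emph{primitive of type} $(b,d)$ if it has weight $d$ and $\Delta(x)=x\ot p+(1\ot x)Q$.
\end{defn}

Given types $(b_i,d_i)$, $1\le i\le\theta$, let $W$ be the Yetter--Drinfeld module over $\Gamma$ with a basis $x_1,\dots,x_\theta$ such that $x_i$ has $\Gamma$-degree $\chi^{b_i}$ and $\chi\cdot x_i=q^{d_i}x_i$. Its braiding matrix is $q_{ij}=q^{b_id_j}$. The Hopf algebras
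\[
\hat H(W)=(T(W)\#\kk\Gamma)^{\mathrm{cop}},\qquad H(W)=(\bB(W)\#\kk\Gamma)^{\mathrm{cop}}
\]
satisfy \eqref{eq:skew}. We put
\[
\hat A(W)=A(\hat H(W),s)=T(W)E,\qquad A(W)=A(H(W),s)=\hat A(W)/\bI(W)E .
\]
The algebra $\hat A(W)$ is presented by $\sigma^m=1$ and $\sigma x_i=q^{md_i}x_i\sigma$. So primitive elements of $C$ of types $(b_i,d_i)$ determine a morphism $\hat A(W)\to C$.

For $\nu\in\Z^\theta$ write $b(\nu)=\sum\nu_jb_j$ and $d(\nu)=\sum\nu_jd_j$, in $\Z_{m^2}$. Then
\begin{equation}\label{eq:null}
m\mid d(\nu)\ \text{ and }\ b(\nu)=-s\,d(\nu)\quad\Longrightarrow\quad\nu\text{ is null},
\end{equation}
because $\prod_j(q_{ij}q_{ji})^{\nu_j}=q^{b_id(\nu)+b(\nu)d_i}=q^{(b_i-sd_i)d(\nu)}=1$.

\begin{lem}\label{lem:kernel}
If the kernel of a morphism $f:\hat A(W)\to C$ lies in degrees $\ge2$, then it is contained in $\bI(W)E$.
\end{lem}

\begin{proof}
Let $K$ be the ideal of $\hat H=\hat H(W)$ generated by $\ker f$. Then $\Delta(\ker f)$ lies in the ideal $K\ot\hat H+\hat H\ot K$. Conjugating by $J$, so does $\Delta^0(\ker f)$. Thus $K$ is a coideal for $\Delta^0$, and its image in $H(W)$ is a coideal lying in degrees $\ge2$. Now $H(W)$ is coradically graded, and a coalgebra map that is injective on the first two terms of the coradical filtration is injective \cite[Theorem 5.3.1]{Mo}. So this image is zero.
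\end{proof}

\subsection{Classification in the graded case}

Let $B=\bigoplus_{n\ge0}B[n]$ be a finite dimensional radically graded quasi-bialgebra with $B[0]=E$ and associator $\Phi_s$. It is generated by $E$ and $B[1]$.

\begin{lem}\label{lem:degone}
The right $E$-module $B[1]$ has a basis of primitive elements.
\end{lem}

\begin{proof}
Let $M=B[1]$. The structure maps on $E$ and $M$ extend to the tensor algebra $T=T_E(M)$ and make it a graded quasi-bialgebra. For $0\le r<m$, let $M_r\subseteq M$ be the sub-bimodule of elements of weight $r$. Let $\gamma$ be the automorphism of $T$ that fixes $E$ and acts by $q^r$ on $M_r$. It commutes with $\Delta$, since $\Delta(M_r)\subseteq M_r\ot E+E\ot M_r$, and $\gamma^m$ is conjugation by $\sigma$. So we can form the quasi-bialgebra $\bigoplus_{k=0}^{m-1}T\chi^k$, in which $\chi$ is group-like, $\chi^m=\sigma$, and $\chi y=\gamma(y)\chi$ for $y\in T$.

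Its twist by $J^{-1}$ is a graded bialgebra, whose degree one part $\widetilde M=\bigoplus_kM\chi^k$ is a Hopf bimodule over $\kk\Gamma$. By the fundamental theorem of Hopf modules, $\widetilde M$ has a $\kk\Gamma$-basis $x_1,\dots,x_\theta$ satisfying \eqref{eq:skew} for some $b_i,d_i$. Then $\Delta(x_i)$ is given by \eqref{eq:conj}.

Write $x_i=\sum_ky_k\chi^k$ with $y_k\in M$. The component of bidegree $(0,1)$ of $\Delta(x_i)$ lies in $E\ot\widetilde M$, because $Q\in E\ot E$. That of $\Delta(y_k\chi^k)$ lies in $E\chi^k\ot\widetilde M$, so it vanishes for $k\ne0$. Applying $\varepsilon\ot\id$ gives $y_k=0$ for $k\neq0$. Hence the $x_i$ lie in $M$ and form an $E$-basis of it. Finally, the component $x_i\ot p$ of bidegree $(1,0)$ lies in $M\ot E$, so $(b_i,d_i)$ is a type.
\end{proof}

Let $V$ be the Yetter--Drinfeld module defined by the types of such a basis.

\begin{prop}\label{prop:graded}
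The morphism $f:\hat A(V)\to B$ induces an isomorphism $A(V)\cong B$. In particular $\dim\bB(V)<\infty$.
\end{prop}

\begin{proof}
The map $f$ is graded and surjective, and it is bijective in degrees $0$ and $1$. By Lemma \ref{lem:kernel}, it suffices to show that $f(\bI(V))=0$. Suppose not. Choose $r\in\bI(V)$ with $z=f(r)\ne0$, homogeneous of degree $\lambda\in\Z^\theta$, and of least possible total degree $n\ge2$. Then $r$ is a minimal relation, so $\lambda\in\Lambda_2(V)$.

We claim that $z$ is primitive of type $(b(\lambda),d(\lambda))$. Let $L$ be the part of $\bI(V)$ of total degree $<n$, so that $f(L)=0$. Put $U=L\ot T(V)+T(V)\ot L$. Since $\bI(V)$ is a graded coideal,
\[
\Delta^0(r)-r\ot\chi^{b(\lambda)}-1\ot r\in U(\kk\Gamma\ot\kk\Gamma).
\]
Conjugating by $J$, we see that $\Delta(r)-r\ot p-(1\ot r)Q$ lies in the same space. It also lies in $\hat A(V)^{\ot2}$, hence in $U(E\ot E)$. So $f\ot f$ kills it, which proves the claim.

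Next, $zE$ is free of rank one. Indeed, let $\uno_k$, $k\in\Z_m$, be the minimal idempotents of $E$. If $z\uno_k=0$, then the component $\sum_{i+j=k}Q(i,j)\,\uno_i\ot z\uno_j$ of $\Delta(z\uno_k)$ vanishes, which forces $z=0$.

Let $W=V\oplus\kk x_{\theta+1}$, where $x_{\theta+1}$ has the type of $z$. Extend $f$ to a morphism $g:\hat A(W)\to B$ by $g(x_{\theta+1})=z$. As $z\in B[n]$ and $zE$ is free, $g$ is injective on the part of degree $\le1$. The images of the parts of degree $\le k$ form an increasing filtration of $B$, compatible with the product and with $\Delta$. Let $B'$ be the associated graded algebra. Then $g$ induces a graded morphism $\hat A(W)\to B'$ that is injective in degrees $0$ and $1$. By Lemma \ref{lem:kernel}, $\dim A(W)\le\dim B'<\infty$.

Thus Lemma \ref{lem:roots} applies to $W$. But $\lambda\in\Lambda_2(W)$, and $\lambda-\alpha_{\theta+1}$ is null by \eqref{eq:null}, since $b$ and $d$ vanish on it. This is a contradiction.
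\end{proof}

\section{Liftings}\label{s:liftings}

We first write down the complex that contains the obstructions to $A\cong\gr A$. We then show that they vanish, and deduce the main theorem.

\subsection{A twisted cobar complex}\label{ss:complex}

Fix a type $(b,d)$, with its functions $p$ and $Q$. In the variables $i_0,\dots,i_n$, define elements of $E^{\ot(n+1)}$ by
\begin{align*}
\Psi_0&=\prod_{l=2}^n\Phi_s(i_0,\,i_1+\dots+i_{l-1},\,i_l),\\
\Psi_k&=\Phi_s(i_0+\dots+i_{k-2},\,i_{k-1},\,i_k)\qquad(1\le k\le n).
\end{align*}
They are the associators needed to move all brackets to the left; note that $\Psi_1=1$. For $n\ge1$ put $S=i_1+\dots+i_n$, and define $\partial:C^{\ot n}\to C^{\ot(n+1)}$ by
\[
\partial y=\big((1\ot y)\,Q(i_0,S)\big)^{\Psi_0}+\sum_{k=1}^n(-1)^k(\Delta_ky)^{\Psi_k}+(-1)^{n+1}y\ot p .
\]
We need the cases $n=1,2,3$, the last one only for the type $(0,0)$, where $p$ and $Q$ equal $1$. They read
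\begin{align}
\partial y&=(1\ot y)Q-\Delta y+y\ot p,\label{eq:d1}\\
\partial y&=\big((1\ot y)\Delta_2(Q)+\Delta_2y\big)^{\Phi_s}-\Delta_1y-y\ot p,\label{eq:d2}\\
\partial y&=(1\ot y)^{\Delta_2(\Phi_s)(\Phi_s\ot1)}-\Delta_1y+(\Delta_2y)^{\Phi_s\ot1}-(\Delta_3y)^{\Delta_1(\Phi_s)}+y\ot1.\label{eq:d3}
\end{align}

Now take $C=H=H(V)$, with the twisted coproduct $\Delta$. Then $\partial$ preserves the $\Z^\theta$-degree, and it can be untwisted. Let $J_n\in(\kk\Gamma)^{\ot n}$ be the product of the $J(i_k,i_l)$ over all pairs $k<l$ of positions.

\begin{lem}\label{lem:untwist}
Let $y\in H^{\ot n}$ have degree $\lambda$, where $d(\lambda)\equiv d\pmod m$, and put $a=s(d(\lambda)-d)$. Then $(\partial y)^{J_{n+1}}=D(y^{J_n})$, where
\[
Dy=\chi^a\ot y+\sum_{k=1}^n(-1)^k\Delta^0_ky+(-1)^{n+1}y\ot\chi^b .
\]
\end{lem}

\begin{proof}
By \eqref{eq:J} and \eqref{eq:Phi},
\[
\Psi_0=\frac{J(i_0,S)}{\prod_{l\ge1}J(i_0,i_l)},\qquad
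\Psi_k=\prod_{l\le k-2}\frac{J(i_l,i_{k-1}+i_k)}{J(i_l,i_{k-1})J(i_l,i_k)}\quad(k\ge1).
\]
Therefore
\begin{gather*}
\Psi_0J_{n+1}=(1\ot J_n)\,J(i_0,S),\qquad
\Psi_kJ_{n+1}=J(i_{k-1},i_k)\,\Delta^0_k(J_n),\\
J_{n+1}=(J_n\ot1)\,J(i_0+\dots+i_{n-1},i_n).
\end{gather*}
Put $\tilde y=y^{J_n}$ and $e=d(\lambda)$, and conjugate each term of $\partial y$ by $J_{n+1}$. By the second identity, the middle terms become $(\Delta^0_ky)^{\Delta^0_k(J_n)}=\Delta^0_k\tilde y$.

For the outer terms, note that $\chi^{\ot n}\tilde y=q^e\tilde y\chi^{\ot n}$. So moving a function of the sum of the $n$ variables of $\tilde y$ from the left of $\tilde y$ to its right shifts that sum by $e$. Since $m$ divides $e-d$, \eqref{eq:J} shows that the first and last terms become
\[
(1\ot\tilde y)\,\frac{J(i_0,S+d)}{J(i_0,S+e)}=\chi^a\ot\tilde y,\qquad
\tilde y\ot\frac{J(d,\cdot)}{J(e,\cdot)}\,\chi^b=\tilde y\ot\chi^b.\qedhere
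\]
\end{proof}

\subsection{Vanishing of the obstructions}

\begin{prop}\label{prop:vanish}
Let $B=A(V)$ be finite dimensional. Let $(n,\mu)$ be $(3,0)$ or $(2,\alpha_i)$, and let $\partial$ be defined by the type $(b,d)=(b(\mu),d(\mu))$. If $y\in B^{\ot n}$ has weight $d$ and total degree $t$, and $\partial y=0$, then $y=\partial w$ for some $w\in B^{\ot(n-1)}$ of weight $d$ and total degree $t$.
\end{prop}

\begin{proof}
We may assume that $y\neq0$ is homogeneous of degree $\lambda\in\Z^\theta$. The condition on the weight then says that $d(\lambda)\equiv d\pmod m$, and it suffices to find $w$ of degree $\lambda$.

It even suffices to find $w$ in $H^{\ot(n-1)}$, where $H=H(V)$. Indeed, $H=\bigoplus_{k=0}^{m-1}B\chi^k$ as a $B$-bimodule, and $\Delta(B\chi^k)\subseteq B\chi^k\ot B\chi^k$. So the tensor powers of the projection $H\to B$ commute with $\partial$.

By Lemma \ref{lem:untwist}, we must then show that the $n$-th cohomology of $D$ vanishes in degree $\lambda$. Now $D$ is the Hochschild differential of the algebra $H^*$, with coefficients in the bimodule $\kk$ on which $H^*$ acts by evaluation at $\chi^a$ on the left and at $\chi^b$ on the right.

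The dual of $\bB(V)\#\kk\Gamma$ is $\bB(V')\#\kk\widehat\Gamma$, where $V'$ has braiding matrix $(q_{ij})$ up to transposition \cite{B}. In particular $V$ and $V'$ have the same null elements. So $H^*=R\rtimes\widehat\Gamma$, with $R=\bB(V')^{\mathrm{op}}$. As $\kk\widehat\Gamma$ is semisimple, our cohomology group is the space of invariants in $H^n(R,\kk)$ for the action
\[
(\psi\cdot\varphi)(h_1,\dots,h_n)=\psi(\chi^a)\,\varphi(\psi^{-1}h_1\psi,\dots,\psi^{-1}h_n\psi)\,\psi(\chi^{-b}),\qquad\psi\in\widehat\Gamma.
\]
By \eqref{eq:skew}, the map $h\mapsto\psi^{-1}h\psi$ is the transpose of the automorphism of $H$ that fixes $\chi$ and multiplies $x_j$ by $\psi(\chi^{b_j})$. So in degree $\lambda$ the element $\psi$ acts by the scalar $\psi(\chi^{a+b(\lambda)-b})$.

A nonzero invariant class in degree $\lambda$ therefore requires $\lambda\in\Lambda_n(V')$ and $a+b(\lambda)-b=0$. For $\nu=\lambda-\mu$ this equation reads $b(\nu)=-s\,d(\nu)$, and we know that $m$ divides $d(\nu)$. By \eqref{eq:null}, $\nu$ is null. This contradicts Lemma \ref{lem:roots} for $V'$.
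\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proof}

Write $O(t)$ for the $t$-th power of the radical of any tensor power of $A$. Thus $O(t)/O(t+1)$ is the part of total degree $t$ of the corresponding tensor power of $\gr A$, and $O(t)=0$ for large $t$.

\medskip
\emph{Step 1: the group.} Identify $A/\Rad A$ with $E$. Its associator is cohomologous to some $\Phi_s$. Lifting the corresponding twist to $A$, we may assume that it equals $\Phi_s$. By Proposition \ref{prop:graded}, $B:=\gr A=A(V)$ for some $V$. All later twists lie in $1+O(1)$, so they do not change $B$.

Lifting idempotents, we embed the algebra $E$ in $A$. The element
\[
F=\frac1m\sum_{k=0}^{m-1}(\sigma\ot\sigma)^k\Delta(\sigma)^{-k}\in1+O(1)
\]
satisfies $F\Delta(\sigma)=(\sigma\ot\sigma)F$. After twisting by $F$ we have $\Delta(\sigma)=\sigma\ot\sigma$. So the maps $\partial$ are defined on $A$, and they induce those of $B$. Conjugation by $\sigma^{\ot n}$ is diagonalizable, so an element of $O(t)/O(t+1)$ of weight $d$ lifts to an element of $O(t)$ of weight $d$.

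\medskip
\emph{Step 2: the associator.} Write $\Phi=\Phi_s(1+\phi)$, with $\phi\in O(t)$ and $t\ge1$. By \eqref{eq:coass} applied to $\sigma$, the element $\phi$ has weight $0$. Both $\Phi$ and $\Phi_s$ satisfy \eqref{eq:pent}. Expanding that equation to first order in $\phi$ gives $\partial\phi\in O(t+1)$, with $\partial$ as in \eqref{eq:d3}.

By Proposition \ref{prop:vanish} there is $w\in A\ot A$, of weight $0$ and in $O(t)$, such that $\phi-\partial w\in O(t+1)$. Twisting by $1-w$ preserves $\Delta(\sigma)=\sigma\ot\sigma$. By \eqref{eq:twist} and \eqref{eq:d2}, the new associator is congruent to
\[
\Phi_s(1+\phi-\partial w)\equiv\Phi_s\pmod{O(t+1)}.
\]
After finitely many such twists, $\Phi=\Phi_s$.

\medskip
\emph{Step 3: the generators.} Lift each $x_i\in B[1]$ to an element $X_i\in\Rad A$ of weight $d_i$. Let $f:\hat A(V)\to A$ be the algebra map with $f(\sigma)=\sigma$ and $f(x_i)=X_i$. Fix $i$, take the type $(b_i,d_i)$, and put $\delta=\partial X_i$. By \eqref{eq:d1},
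\[
\Delta(X_i)=X_i\ot p+(1\ot X_i)Q-\delta .
\]
Since $x_i$ is primitive in $B$, we have $\delta\in O(t)$ with $t\ge2$. Also $\delta$ has weight $d_i$.

Substitute this formula twice in the identity $(\Delta_2\Delta X_i)^{\Phi_s}-\Delta_1\Delta X_i=0$. The terms without $\delta$ are the image under $f^{\ot3}$ of the same expression for $x_i\in\hat A(V)$, so they cancel. What remains is
\[
-\big((1\ot\delta)\Delta_2(Q)+\Delta_2\delta\big)^{\Phi_s}+\Delta_1\delta+\delta\ot p=0,
\]
that is, $\partial\delta=0$. By Proposition \ref{prop:vanish} there is $w\in A$, of weight $d_i$ and in $O(t)$, such that $\partial(X_i-w)\in O(t+1)$. Replace $X_i$ by $X_i-w$, which still lifts $x_i$. After finitely many such replacements every $X_i$ is primitive, so $f$ is a morphism.

\medskip
\emph{Step 4: conclusion.} The map $f$ induces an isomorphism from $\hat A(V)$ modulo degrees $\ge2$ onto $A/(\Rad A)^2$. So $f$ is surjective, and its kernel lies in degrees $\ge2$. By Lemma \ref{lem:kernel}, $\ker f\subseteq\bI(V)E$. Equality holds because $\dim A=\dim B=\dim A(V)$.

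We obtain an isomorphism $A(V)\cong A$ that preserves $\Delta$, $\varepsilon$ and $\Phi$. By Remark \ref{rem:normal}, the product of the twists used can be normalized. So the original quasi-Hopf algebra is twist equivalent to $A(V)=A(H(V),s)$.

If $s=0$, then $J=1$ and $A(V)$ is a radically graded Hopf subalgebra of $H(V)$, which is case (1). If $s\ne0$ and $V=0$, we are in case (2). Otherwise $H=H(V)$ is a finite dimensional graded Hopf algebra generated in degrees $0$ and $1$, with degree zero part $\kk[\Z_{m^2}]$. So it is radically graded, and $s\in\Upsilon(H)$. This is case (3).\qed

\end{document}
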